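\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\rest}{{\rm rest}}

\title{Localised Dirac modes and Goldstone's theorem with dynamical fermions: a realisation and three constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{It has been proposed that localised near-zero Dirac modes can
support a chiral condensate while removing the associated Goldstone
excitations. I show that this can happen with dynamical fermions. For
any number of flavours $N_f$ and any gauge action I construct a local
lattice model, with exact chiral symmetry and positive measure, that
has a nonzero condensate and no Goldstone pole. I then derive general
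constraints on the mechanism. In any chirally broken theory the
compressibility of the near-zero spectrum cannot stay above $1/N_f$, a
value attained by the model, and for $N_f\ge 2$ the loss of the pions
forces a screening length to diverge in the singlet scalar channel.
Finally, in a reflection-positive continuum theory, under the
assumptions on the eigenmodes with which the mechanism was proposed,
localised modes contribute only $O(m)$ to the condensate at fermion
mass $m$. A finite density of near-zero modes then requires a mobility
edge of order $m^2$ or smaller, which leaves only the standard scenario
for Goldstone excitations.}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

The spontaneous breaking of chiral symmetry in a gauge theory has two
familiar signatures. Eigenvalues of the Dirac operator accumulate at the
origin~\cite{BC}, and massless pseudoscalar excitations appear. The
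first is a statement about eigenvalues only, while the second requires
fermions to propagate over long distances, and so involves the
eigenvectors as well.

This distinction matters at high temperature, where low Dirac modes are
localised below a mobility edge $\lambda_c$ and obey Poisson
statistics~\cite{KP,GK}. A peak of localised near-zero modes has been
seen in QCD above the crossover~\cite{Dick}. Moreover, with two massless
adjoint flavours there is a range of temperatures in which the theory is
deconfined but has a chiral condensate~\cite{KL,EHS}. One may then ask
what becomes of Goldstone's theorem if the condensate is built from
localised modes.

That localisation offers an alternative to Goldstone modes was realised
by McKane and Stone for disordered systems~\cite{MS}, and by Golterman
and Shamir for quenched Wilson fermions~\cite{GS}. Giordano developed
the idea for gauge theories at finite temperature~\cite{G1,G2,G3}. He
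found that a finite density of localised near-zero modes can make the
pseudoscalar correlator diverge like $1/m$ at fixed separation, leaving
an ``anomalous remnant'' in the Ward-Takahashi identity as the fermion
mass $m$ vanishes. Goldstone excitations are (i) unaffected, (ii)
weakened, or (iii) removed, according to whether $\lambda_c/m$ tends to
zero, to a positive constant, or to infinity.

This result is conditional, and two questions were left open with it.
The first is whether any model realises a non-standard
scenario~\cite{G2}. The second is whether some general principle forbids
these scenarios in a physical theory~\cite{G3}. For dynamical Wilson
fermions at zero temperature, Ref.~\cite{GS} argues that the divergence
is absent, using the suppression of small eigenvalues by the determinant
and a state-by-state bound in the K\"all\'en-Lehmann representation (see
also the review~\cite{BS}). More recent work has constrained Poisson
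statistics and localisation in the chirally \emph{symmetric} phase, in
connection with ${\rm U}(1)_A$ breaking~\cite{KY,Ding,G4,G5}. To my
knowledge, neither question has been settled for the broken phase.

In this paper I address both, with the following results.
\begin{itemize}
\item For every $N_f$ and every gauge action there is a local unquenched
lattice model with a nonzero condensate, carried entirely by localised
modes, and with no Goldstone pole. A variant has the smooth spectral
density assumed in Ref.~\cite{G3}, and realises scenario (iii).
\item In a broken phase the level compressibility on the scale $m$
cannot stay above $1/N_f$, and it vanishes on average if the spectral
density is smooth. The bound is optimal. It excludes scenarios (ii) and
(iii) whenever the localised modes obey Poisson statistics.
\item For $N_f\ge2$ a nonzero condensate always implies a divergent
screening length, in the pion channel or in the singlet scalar channel.
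\item In a reflection-positive continuum theory, localised modes of the
type considered in Ref.~\cite{G3} leave no remnant. If their density at
the origin is finite, then $\lambda_c=O(m^2)$.
\end{itemize}
The first three results are derived at finite lattice spacing. The
second and third hold for Ginsparg-Wilson as well as staggered fermions,
and make no use of reflection positivity. The last one concerns the
continuum limit, whose existence is assumed, and rests on hypotheses
listed in Section~\ref{sec:rp}.

Notation is fixed in Section~\ref{sec:setup}. The models are studied in
Section~\ref{sec:model}, the lattice constraints in
Section~\ref{sec:mass}, and the continuum theory in
Section~\ref{sec:rp}. I conclude in Section~\ref{sec:concl}. Technical
steps are collected in Appendices~\ref{app:GW} to~\ref{app:rp}.

\section{Gauge theories with dynamical fermions}
\label{sec:setup}

In this Section I specify the class of lattice theories under study, and
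recall the definition of the anomalous remnant. Lattice units are used
until Section~\ref{sec:rp}. The lattice has $\Omega$ sites, spatial size
$L$, and fixed temporal size. The limit $L\to\infty$ is always taken
before $m\to0^+$.

\subsection{Propagator and correlation functions}

Let $U$ denote the gauge links together with any other bosonic field. I
require that the propagator of one flavour and the expectation values
have the form
\begin{equation}
\label{eq:class}
G=\sum_n\frac{\psi_n\psi_n^\dag}{i\lambda_n+m}\,,\qquad
\Gamma G\Gamma=G^\dag\,,\qquad
\la O\ra\propto\int d\mu(U)\prod_n(\lambda_n^2+m^2)^{\frac{N_f}{2}}\,O\,.
\end{equation}
Here the $\psi_n$ are orthonormal and the $\lambda_n$ real, the measure
$d\mu$ is positive and translation invariant, and none of them depends
on $m$. The chirality matrix $\Gamma=\Gamma^\dag=\Gamma^{-1}$ acts on
each site separately. Staggered fermions, improved or not, are of this
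type, with $\Gamma$ the parity of the site and $N_f$ the power of the
determinant. So are Ginsparg-Wilson fermions~\cite{GW,Neu}, with
$\Gamma=\gamma_5$ (see Appendix~\ref{app:GW}).

It is useful to split the propagator as
\begin{equation}
\label{eq:split}
G=\frac{K}{m}+J\,,\qquad K\equiv\frac m2(G+G^\dag)=m^2G^\dag G\,,\qquad
J\equiv\frac12(G-G^\dag)\,.
\end{equation}
The operator $K$ is positive, with eigenvalues
$g_n=m^2/(\lambda_n^2+m^2)$ on the $\psi_n$. It commutes with $\Gamma$,
while $J$ anticommutes with it. The blocks $K(x,y)$ and $J(x,y)$ are
therefore orthogonal in the Hilbert-Schmidt product, whose norm I denote
by $\Vert\cdot\Vert$, and $\tr J(x,x)=0$. Setting $q_x\equiv\tr K(x,x)$,
the condensate, the pion correlator, and the subtracted singlet scalar
correlator per flavour are
\begin{align}
\Sigma&\equiv\la\tr G(0,0)\ra=\frac{\la q_0\ra}{m}\,,\\
\label{eq:Pi}
\Pi(x)&\equiv\la\Vert G(x,0)\Vert^2\ra
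=\la\Vert J(x,0)\Vert^2\ra+\frac{\la\Vert K(x,0)\Vert^2\ra}{m^2}\,,\\
\Sc(x)&\equiv-\la\tr G(x,0)G(0,x)\ra
+N_f\left[\la\tr G(x,x)\,\tr G(0,0)\ra-\Sigma^2\right]\nonumber\\
\label{eq:S}
&=\la\Vert J(x,0)\Vert^2\ra-\frac{\la\Vert K(x,0)\Vert^2\ra}{m^2}
+N_f\frac{\la q_xq_0\ra}{m^2}-N_f\Sigma^2\,.
\end{align}
In any finite volume they satisfy
\begin{equation}
\label{eq:sumrules}
m\sum_x\Pi(x)=\Sigma\,,\qquad \sum_x\Sc(x)=\partial_m\Sigma\,.
\end{equation}
The first relation is the integrated Ward-Takahashi identity, and
follows from Eq.~\eqref{eq:split}. The second holds because
$\partial_mG=-G^2$, and because the logarithmic mass derivative of the
weight is $N_f\Tr G$.

\subsection{Anomalous remnant}

Let $\Sigma_*$ be the chiral limit of $\Sigma$. The anomalous remnant is
the part of the first sum rule that remains at finite distance in this
limit,
\begin{equation}
\label{eq:R}
R\equiv\sup_{B}\,\liminf_{m\to0}\,m\sum_{x\in B}\Pi(x)\,,\qquad
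0\le R\le\Sigma_*\,,
\end{equation}
where $B$ runs over finite sets of sites. The condensate, pseudoscalar
correlator and remnant of Ref.~\cite{G3} are $-\Sigma$, $-\Pi/2$ and
$-R$, respectively. It is shown there that the Goldstone pole of the
static axial-vector-pseudoscalar correlator has residue proportional to
$\Sigma_*-R$. For a smooth spectral density $\rho$ with localised modes
below $\lambda_c$, the result of Ref.~\cite{G3} is
\begin{equation}
\label{eq:giordano}
R=\Sigma_*\,\frac2\pi\arctan\left(\lim_{m\to0}\frac{\lambda_c}{m}\right)\,.
\end{equation}

\section{A chiral condensate without Goldstone excitations}
\label{sec:model}

A defect that binds $\nu$ zero modes is suppressed by the determinant
like $m^{\nu N_f}$, while a condensate needs a density of order $m$. In
this Section I overcome the suppression by letting each defect come with
$\nu N_f$ constituents whose positions are free. The idea that a defect
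can raise its density by splitting is familiar from the half-vacancies
of the hard-square gas~\cite{RD,HP}.

\subsection{The model}

Take $N_f\ge1$ staggered fields in a unitary representation of dimension
$N_c$ of a compact group. The gauge action is arbitrary, for example the
Wilson action at any coupling. All lattice sizes are even and at least
4. Group the sites into cells $\{x,x+\hat4\}$ with $x_4$ even. A cell has
$\nu=2N_c$ components per flavour, and plays the role of a site in
Section~\ref{sec:setup}, so that $\Omega$ now counts cells. Translations
by one cell are symmetries, up to the usual sign changes of the
staggered fields.

Write twice the staggered operator as $D_0+D_1$, where $D_0$ contains
the hopping inside the cells. Then $D_0^2=-1$. The operator $D_1$
connects adjacent cells, and has norm at most 7, being the sum of seven
terms that each pair up the sites. I give it a coefficient $w$, with
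$0\le w\le\frac1{14}$.

Next, put on each cell $c$ a variable
\begin{equation}
a_c\in\{0,1,\ldots,k-1\}\,,\qquad k\equiv\nu N_f\,,
\end{equation}
summed over with uniform weight.\footnote{The $a_c$ can be traded for a
$\mathbb Z_k$ gauge field at infinite coupling, under which the fermions
are neutral. The plaquettes in the $(2,4)$ plane based at even times are
independent and uniform, since each has a link not shared with the
others.} Call $c$ a \emph{hole} if $a_{c+\hat1}<a_c$. Let $H$ be the set
of holes, and $Q$ the projector on the remaining cells. The massless
Dirac operator of the model is
\begin{equation}
\label{eq:model}
D=Q\,(D_0+wD_1)\,Q\,.
\end{equation}
It is gauge covariant, anti-Hermitean, of finite range, and independent
of $m$. It anticommutes with $\Gamma$, so the massless action has the
full ${\rm U}(N_f)\times{\rm U}(N_f)$ symmetry of staggered fermions. The
weight $\det(D+m)^{N_f}$ is strictly positive for $m>0$.

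Each hole carries $\nu$ zero modes, supported on that cell alone. All
other eigenvalues satisfy $\frac12\le|\lambda_n|\le\frac32$, since $D_0$
is unitary on any union of cells and $wD_1$ has norm at most $\frac12$.

\subsection{Chiral condensate}

The sum over the $a_c$ at fixed hole fugacity can be done exactly. Let
$j_c\in\{0,\ldots,k-1\}$ be $a_{c+\hat1}-a_c$ modulo $k$. Then
$j_c=a_{c+\hat1}-a_c+k$ on holes and $j_c=a_{c+\hat1}-a_c$ elsewhere, so
that $\sum_cj_c=k|H|$ by periodicity. In other words, holes are the
carries in the addition of the digits $j_c$, a process well studied for
uniform digits~\cite{Holte,BDF}. It follows that
\begin{equation}
\label{eq:Y}
Y(u)\equiv\sum_{\{a\}}u^{k|H|}=\left(\Tr T^L\right)^{\Omega/L}\,,\qquad
T_{aa'}=u^{(a'-a)\ {\rm mod}\ k}\,.
\end{equation}
For $u>0$ the matrix $T$ is a positive circulant, with largest
eigenvalue $\Lambda(u)=1+u+\dots+u^{k-1}$. Hence
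\begin{equation}
\label{eq:p}
p(u)\equiv\lim_{L\to\infty}\frac{\log Y(u)}{\Omega}=\log\Lambda(u)=u+O(u^2)\,.
\end{equation}
Although $Y$ is a polynomial in $u^k$, the pressure is linear in $u$.

The fermions also couple the holes to each other and to the gauge field,
but the spectral gap keeps this effect bounded. I show in
Appendix~\ref{app:det} that for $0<m\le1$, on every configuration,
\begin{equation}
\label{eq:sandwich}
\left(\frac m2\right)^{k|H|}\le
\left[\frac{\det(D+m)}{\det(D_0+wD_1+m)}\right]^{N_f}\le(2m)^{k|H|}\,.
\end{equation}
Let $Z(s)$ be the partition function with an extra factor $e^{sk|H|}$,
and $Z_0$ that of the gauge theory with operator $D_0+wD_1$ and no
variables $a_c$. The function $\phi(s)=\Omega^{-1}\log[Z(s)/Z_0]$ is
convex, and $\phi'(0)=kn$, where $n=\la|H|\ra/\Omega$ is the density of
holes. By Eqs.~\eqref{eq:Y}--\eqref{eq:sandwich},
\begin{equation}
p(e^sm/2)\le\phi(s)\le p(2e^sm)\,,
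\end{equation}
up to terms that vanish as $L\to\infty$. Convexity gives
$[\phi(0)-\phi(-\log8)]/\log8\le\phi'(0)\le\phi(1)-\phi(0)$, and so
\begin{equation}
\label{eq:nbounds}
\frac{p(m/2)-p(m/4)}{\log8}\le kn\le p(2em)-p(m/2)\,.
\end{equation}
The two sides are $m/(4\log8)+O(m^2)$ and $(2e-\frac12)m+O(m^2)$. The
gapped modes contribute at most $4\nu m$ to the condensate, so
$\Sigma=\nu n/m+O(m)$. One concludes that in the thermodynamic limit,
for all sufficiently small $m$,
\begin{equation}
\label{eq:condensate}
\frac1{9N_f}\le\Sigma(m)\le\frac5{N_f}\,,
\end{equation}
independently of the gauge action and of the temperature.

In a finite volume the partition function is instead an even polynomial
in $m$, nonzero at $m=0$, and $\Sigma$ vanishes in the chiral limit. The
condensate is thus due to the order of limits, as usual with dynamical
fermions.

\subsection{Fate of Goldstone excitations}

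The propagator is $G=(1-Q)/m+G_Q$, where $G_Q$ is the inverse of $D+m$
on the cells that are not holes. On every configuration, and uniformly
in $m$, one has (see Appendix~\ref{app:det})
\begin{equation}
\label{eq:decay}
\Vert G_Q(c,c')\Vert^2\le4\nu\cdot4^{-|c-c'|}\,,
\end{equation}
with $|c-c'|$ the number of steps between the cells. Therefore
\begin{equation}
\label{eq:modelresult}
m\,\Pi(0)=\Sigma+O(m)\,,\qquad \Pi(c)\le4\nu\cdot4^{-|c|}\quad(c\ne0)\,.
\end{equation}
The pion correlator diverges like $1/m$, and the divergence accounts for
the whole condensate.

The axial current consists of the hopping terms in
Eq.~\eqref{eq:model}, which vanish on holes. Its correlator with the
non-singlet pseudoscalar density is then bilinear in $G_Q$, and decays
exponentially, uniformly in $m$. Its Fourier transform is analytic and
bounded in an $m$-independent strip around real momenta, so no Goldstone
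pole can form. Together with Eq.~\eqref{eq:condensate}, this is the main
result of this Section: \emph{chiral symmetry is broken by a nonzero
condensate, while the pion screening length remains of the order of the
lattice spacing}.

\subsection{Exact solution at $w=0$}
\label{sec:exact}

At $w=0$ the partition function is proportional to
$(1+m^2)^{k\Omega/2}\,Y(u)$, with $u=m/\sqrt{1+m^2}$. In infinite volume
the lines in direction 1 are independent, and the $j_c$ are independent
variables with probabilities $u^j/\Lambda$. One finds
\begin{equation}
\label{eq:exact}
\Sigma_*=R=\frac1{N_f}\,,\qquad n=\frac mk+O(m^2)\,,\qquad
\frac{\Var|H|}{\Omega}=\frac{(u\partial_u)^2p}{k^2}=\frac m{k^2}+O(m^2)\,.
\end{equation}
The variance is $k$ times smaller than that of a Poisson gas. The scalar
correlator vanishes between different lines. Along a line, for $r\ge1$,
\begin{equation}
\label{eq:exactS}
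\lim_{m\to0}\Sc(r\hat1)=-\frac1{N_f}\,,\qquad
|\Sc(r\hat1)|\le N_f\nu^2e^{-\frac{r-1}{\ell}}\,,\qquad
\frac1\ell=m\left(1-\cos\frac{2\pi}k\right)+O(m^2)\,,
\end{equation}
as shown in Appendix~\ref{app:carry}. The negative sign shows that the
model is not reflection positive.

\subsection{A variant with a smooth spectral density}
\label{sec:smooth}

In the model above the localised modes form a peak at $\lambda=0$ with
weight of order $m$. A smooth density is obtained if one allows a hard
local constraint. Replace the $a_c$ by angles $\varphi_c$, uniformly
distributed subject to $\varphi_{c+\hat1}=\varphi_c+2\pi l/L$. Here $l$
is coprime to $L$ and $l/L$ tends to an irrational number, as in a
quasi-periodic potential~\cite{AA}. Call $c$ a hole if
$|\sin\varphi_c|\le\frac14$, and add to Eq.~\eqref{eq:model} the term
$\sin\varphi_c\,D_0$ on each hole.

A hole now carries the eigenvalues $\pm i\sin\varphi_c$, each $N_c$
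times. On every line the $L$ angles are equally spaced, whatever weight
the determinant gives to their common shift. As $L\to\infty$ the
spectral density per cell is therefore
\begin{equation}
\rho(\lambda)=\frac{\nu}{\pi\sqrt{1-\lambda^2}}\,,\qquad|\lambda|<\frac14\,,
\end{equation}
for every $m$. These modes are localised on one cell, and all the others
have $|\lambda|\ge\frac12$. Equation~\eqref{eq:decay} still holds, so
$\Sigma_*=\pi\rho(0)=\nu$, $m\Pi(0)\to\nu$, and there is no pole at zero
spatial momentum. This is scenario (iii) of Ref.~\cite{G3}.

\section{Constraints from the mass dependence}
\label{sec:mass}

Two features of Section~\ref{sec:exact} stand out: the number of
localised modes fluctuates less than in a Poisson gas, and a long
correlation length appears in the singlet channel. In this Section I
show that both are necessary, in any theory of the form
Eq.~\eqref{eq:class}.

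\subsection{Spectral rigidity}

The quantity $X\equiv\Tr K=\sum_ng_n$ is a smoothed count of the modes
with $|\lambda_n|\lesssim m$, and $\la X\ra=\Omega m\Sigma$. Since
$m\partial_mg_n=2g_n(1-g_n)$, and $m\partial_m$ acting on the logarithm
of the weight gives $N_fX$, one has
\begin{equation}
\label{eq:master}
m\partial_m\la X\ra=2\Big\la\sum_ng_n(1-g_n)\Big\ra+N_f\Var X\,.
\end{equation}
This is the standard decomposition of the chiral susceptibility, in
which $\Var X/(\Omega m^2)$ is the disconnected part. Its relation to
eigenvalue correlations has been used in Refs.~\cite{TV,KY,Ding,G4}.

For $\kappa>0$ define the level compressibility
\begin{equation}
\label{eq:theta}
\theta(m,\kappa)\equiv\frac{\Var X}{\big\la\sum_{|\lambda_n|\le\kappa m}g_n^2\big\ra}\,,
\end{equation}
set to $\infty$ if the denominator vanishes. Suppose that, conditionally
on the rest of the spectrum, the pairs $\pm\lambda_n$ in the window
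$|\lambda|\le\kappa m$ form a Poisson process. Each pair adds $2g_n$ to
$X$, and the variance is at least the mean conditional variance, so
$\theta\ge2$. For a Poisson gas of unpaired zero modes one finds in the
same way $\theta\ge1$. Poisson statistics is the usual behaviour of
localised modes~\cite{Minami,KP}.

Now insert Eq.~\eqref{eq:theta} in Eq.~\eqref{eq:master}. A mode inside
the window contributes
\begin{equation}
g_n\left[2(1-g_n)+\theta N_fg_n\right]\ge g_n\min\{2,\theta N_f\}\,.
\end{equation}
A mode outside it has $1-g_n\ge\kappa^2/(1+\kappa^2)$, and contributes at
least $2g_n\kappa^2/(1+\kappa^2)$. Summing over modes and dividing by
$\la X\ra$ one obtains, for any volume, mass and $\kappa$,
\begin{equation}
\label{eq:rigidity}
1+\frac{m\partial_m\Sigma}{\Sigma}\ \ge\
\min\left\{\theta N_f\,,\ \frac{2\kappa^2}{1+\kappa^2}\right\}\,.
\end{equation}

In infinite volume let $\theta$ stand for its lower limit as
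$L\to\infty$, and suppose that $\theta(m,\kappa)\ge\theta_0$ for
$m\le m_0$. Integrating Eq.~\eqref{eq:rigidity} in $\log m$ at finite
$L$, and then using Fatou's lemma, gives
\begin{equation}
\label{eq:power}
\Sigma(m)\le\Sigma(m_0)\left(\frac m{m_0}\right)^{\gamma-1}\,,\qquad
\gamma=\min\left\{\theta_0N_f\,,\ \frac{2\kappa^2}{1+\kappa^2}\right\}\,.
\end{equation}
If $\theta_0N_f>1$ and $\kappa>1$, the condensate vanishes in the chiral
limit. Therefore
\begin{equation}
\label{eq:bound}
\Sigma_*>0\quad\Longrightarrow\quad
\liminf_{m\to0}\theta(m,\kappa)\le\frac1{N_f}\quad\text{for every }\kappa>1\,.
\end{equation}
No assumption on the shape of the spectral density is involved, so
singular peaks are covered. For $N_f>1$, Poisson statistics cannot hold
throughout a window $|\lambda|\le\kappa m$ with $\kappa>1$ in the chiral
limit of a broken phase.

The bound is optimal. In the model of Section~\ref{sec:exact} one has
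$X=\nu\Omega u^2+\nu(1-u^2)|H|$. For small $m$ the denominator in
Eq.~\eqref{eq:theta} is $\nu\Omega n$, and Eq.~\eqref{eq:exact} gives
$\theta\to\nu/k=1/N_f$. For $N_f=1$ the bound allows a Poisson gas of
zero modes, in agreement with the known one-flavour
condensate~\cite{LS}.

A stronger statement holds for a smooth density. Assume that the
infinite-volume spectral measure near the origin has a density
$\rho(\lambda;m)$, which tends to $\rho_0>0$ as $(\lambda,m)\to(0,0)$.
Modes above any fixed $|\lambda|$ contribute $O(m^2)$ to the spectral
sums per site, so that
\begin{equation}
m\Sigma=\pi\rho_0m+o(m)\,,\qquad
\frac1\Omega\Big\la\sum_ng_n(1-g_n)\Big\ra=\frac\pi2\rho_0m+o(m)\,.
\end{equation}
Integrate Eq.~\eqref{eq:master}, divided by $\Omega$, in $\log m$ between
$m_0/2$ and $m_0$. The left-hand side and the first term on the
right-hand side both give $\pi\rho_0m_0/2+o(m_0)$. By Fatou's lemma the
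integral of $\liminf_L\Var X/\Omega$ is then $o(m_0)$. The denominator in
Eq.~\eqref{eq:theta} is instead
$\Omega\rho_0m\,[\int_{-\kappa}^\kappa dz\,(1+z^2)^{-2}+o(1)]$. Hence
\begin{equation}
\label{eq:zero}
\lim_{m_0\to0}\int_{m_0/2}^{m_0}\frac{dm}m\,\theta(m,\kappa)=0
\qquad\text{for every }\kappa>0\,.
\end{equation}
Scenarios (ii) and (iii) both require localised modes in a window with
$\kappa>0$. They are thus impossible, for any $N_f>0$, if these modes
obey Poisson statistics, or have any compressibility bounded away from
zero. The model of Section~\ref{sec:smooth} escapes because its
constraint makes the localised levels rigid.

\subsection{Singlet scalar correlator}

Positivity of $K$ bounds each of its matrix elements by the geometric
mean of the two corresponding diagonal ones. Summing the squares over the
internal indices gives $\Vert K(x,0)\Vert^2\le q_xq_0$. Using this in
Eq.~\eqref{eq:S} and comparing with Eq.~\eqref{eq:Pi}, one finds for
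$N_f\ge2$
\begin{equation}
\label{eq:pointwise}
\Sc(x)\ \ge\ \Pi(x)-N_f\Sigma^2\,.
\end{equation}
This is an inequality of the type introduced by Weingarten~\cite{Wein},
with the disconnected term included. It is analogous to the inequalities
between longitudinal and transverse correlations of rotators~\cite{DN}.

A $1/m$ divergence in $\Pi$ thus reappears in $\Sc$. The sum of $\Sc$
over all sites is $\partial_m\Sigma$, and must be much smaller than $1/m$
on average if $\Sigma_*$ is finite. The divergence then has to be
cancelled at large distance. To make this precise, sum
Eq.~\eqref{eq:pointwise} over a set $B$ and use
Eq.~\eqref{eq:sumrules},
\begin{equation}
\label{eq:tail}
\Tc_B(m)\equiv-m\sum_{x\notin B}\Sc(x)\ \ge\
m\sum_{x\in B}\Pi(x)-m\partial_m\Sigma-N_fm\Sigma^2|B|\,.
\end{equation}
Assume that $\Sigma$ and $\Pi(x)$ have thermodynamic limits, and that
$\Sigma_*$ exists and is finite. Let $B$ depend on $m_0$ so that it
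eventually contains any given site, while $m_0|B|\to0$. Average
Eq.~\eqref{eq:tail} in $\log m$ over $[m_0/2,m_0]$, and take
$L\to\infty$ followed by $m_0\to0$. The second term on the right-hand
side gives $-[\Sigma(m_0)-\Sigma(m_0/2)]/\log2\to0$, and the third is
$O(m_0|B|)$. Since $\Pi\ge0$, Eq.~\eqref{eq:R} yields
\begin{equation}
\label{eq:hole}
\liminf_{m_0\to0}\,\liminf_{L\to\infty}\ \frac1{\log2}
\int_{m_0/2}^{m_0}\frac{dm}m\,\Tc_B(m)\ \ge\ R\,.
\end{equation}
A remnant is therefore always accompanied by a negative tail of the
scalar correlator, of weight at least $R/m$, which cannot be confined to
$o(1/m)$ sites. The power of $m$ is optimal, since in
Eq.~\eqref{eq:exactS} the tail occupies a segment of length $O(1/m)$.

One also obtains a form of Goldstone's theorem that involves no
assumption on localisation. Suppose that for some $\sigma$ and some
$0<\alpha<\frac13$, for small $m$ and uniformly in $L$,
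\begin{equation}
\label{eq:gapped}
\Pi(x)\,,\ |\Sc(x)|\ \le\ m^{-\sigma}e^{-m^\alpha|\vec x|}\,.
\end{equation}
Choose $B=\{|\vec x|\le m_0^{-\alpha'}\}$ with $\alpha<\alpha'<\frac13$.
Then $m_0|B|\to0$, and the sums of both correlators outside $B$ vanish
faster than any power of $m_0$. The first term on the right-hand side of
Eq.~\eqref{eq:tail} tends to $\Sigma_*$, and averaging as above gives
$0\ge\Sigma_*$. Hence, \emph{for $N_f\ge2$ a nonzero condensate excludes
Eq.~\eqref{eq:gapped} for every $\alpha<\frac13$}. If the pion screening
length stays finite, that of the singlet scalar diverges.

\section{Localised modes in a reflection-positive theory}
\label{sec:rp}

I now turn to the renormalised continuum theory at temperature
$1/\beta$, which is the setting of Ref.~\cite{G3}, and show that
unitarity decides among the three scenarios. The starting point is the
same positivity that underlies the argument of Ref.~\cite{GS}. However,
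no bound is needed here on the residues of the individual states, which
would have to be large to produce a remnant.

\subsection{Monotonicity of the static correlator}

Consider the static pion correlator
\begin{equation}
\bar\Pi(r)\equiv\int_0^\beta dt\,\Pi(t,\vec x)\,,\qquad r=|\vec x|>0\,.
\end{equation}
I assume that for $m>0$ it is rotation invariant, continuous, and
integrable at large distance, the last property being a consequence of
the Vafa-Witten bound~\cite{VW}. I also assume reflection
positivity~\cite{OS} with respect to a spatial plane,
\begin{equation}
\label{eq:RP}
\int d^3x\,d^3y\ F(\vec x)\,\bar\Pi(|\vartheta\vec x-\vec y|)\,F(\vec y)\ge0\,,
\end{equation}
for real test functions $F$ supported in $x_1>0$, where $\vartheta$
reverses $x_1$. This is the positivity of the Hilbert space obtained by
reading $x_1$ as Euclidean time, on which the notion of screening masses
is based. It is required only of the continuum limit, and not of the
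regularisation.

As recalled in Appendix~\ref{app:rp}, these properties imply that
$r\bar\Pi(r)$ is non-increasing. One consequence is immediate. If
$m\bar\Pi(r)$ has a nonzero limit at some $r$, then this limit is at
least as singular as $1/r$ at short distance. A remnant that is less
singular must vanish for all $r>0$.

To make this quantitative, let $N(r,r')$ be the integral of $\bar\Pi$
over $r<|\vec x|<r'$. Monotonicity gives
$N(r,r')\le2\pi r'^2\,r\bar\Pi(r)$ and
$N(r/2,r)\ge\frac32\pi r^2\,r\bar\Pi(r)$, so that
\begin{equation}
\label{eq:shell}
N(r,r')\le\frac{4r'^2}{3r^2}\,N(r/2,r)\,.
\end{equation}

\subsection{Contribution of localised modes}

In Section 5 of Ref.~\cite{G3} the correlator is decomposed as
$\Pi=\Pi_\loc+\Pi_\rest$, where
\begin{equation}
\label{eq:Piloc}
\Pi_\loc(x)=2\int_0^{\lambda_c}d\lambda\left[
\frac{C^{\mathbf 1}(\lambda;x)}{\lambda^2+m^2}
+\frac{(m^2-\lambda^2)\,C^{\gamma_5}(\lambda;x)}{(\lambda^2+m^2)^2}\right]\,.
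\end{equation}
For $M=\mathbf 1,\gamma_5$, the function $C^M$ is the renormalised
infinite-volume limit of
$\la\sum_n\delta(\lambda-\lambda_n)(\psi_n^\dag M\psi_n)(x)\,(\psi_n^\dag M\psi_n)(0)\ra$.
One has $|C^{\gamma_5}|\le C^{\mathbf 1}$, and the spacetime integrals of
$C^{\mathbf 1}$ and $C^{\gamma_5}$ are $\rho$ and $0$. It follows that
$\Pi_\loc\ge0$, and that the pion susceptibility carried by the
localised modes is
\begin{equation}
W(m)\equiv\int d^4x\,\Pi_\loc(x)
=2\int_0^{\lambda_c}d\lambda\,\frac{\rho(\lambda;m)}{\lambda^2+m^2}\,.
\end{equation}
Their contribution to the condensate is $mW$. Denote by $P(r)$ the
fraction of $W$ coming from $|\vec x|<r$. I need three hypotheses, each
uniform in $m$ for small $m$.

\paragraph{(a)} For $0<r<r'$, the integral of $|\bar\Pi_\rest|$ over
$r<|\vec x|<r'$ is at most $b(r,r')h(m)$, for some function $h(m)\ge1$.

\paragraph{(b)} There is a radius $r_1$ such that $P(r_1)\ge\frac12$.

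\paragraph{(c)} $P(r)=o(r^2)$ as $r\to0$.

\bigskip

Hypothesis (a) with $h=1$ is the finding of Ref.~\cite{G3} that
$\Pi_\rest$ stays finite in the chiral limit, taken here to hold locally
uniformly in $x$. Hypothesis (b) says that the modes remain localised as
$m\to0$, and (c) that they do not shrink to points. Both hold for modes
with the exponential envelope of Appendix E of Ref.~\cite{G3}, if its
amplitude is bounded and its range stays between two positive constants.

In fact (c) is much weaker than a finite inverse participation ratio.
Let $f_n(\vec x)=\int dt\,\psi_n^\dag\psi_n$, and suppose that the
average of $\int d^3x\,f_n^2$ over the modes at any $\lambda<\lambda_c$
is at most $I$. Translation invariance and the Cauchy-Schwarz inequality
give $\int dt\,C^{\mathbf 1}\le\rho I$. Then $\bar\Pi_\loc\le2IW$ by
Eq.~\eqref{eq:Piloc}, and $P(r)=O(r^3)$. Logarithmic short-distance
singularities would also be allowed by (c).

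Now set $A=4r_1^2/(3r^2)$. By (c) one can fix $r<r_1$ such that
$(1+A)P(r)\le\frac14$ for all small $m$. With $b=b(r/2,r_1)$, hypotheses
(a) and (b) and Eq.~\eqref{eq:shell} give
\begin{equation}
W\left[\tfrac12-P(r)\right]-bh\ \le\ N(r,r_1)\ \le\ A\,N(r/2,r)\ \le\
A\left[WP(r)+bh\right]\,.
\end{equation}
Collecting the terms containing $W$ one finds the main result of this
Section,
\begin{equation}
\label{eq:Wbound}
W(m)\le4(1+A)\,b\,h(m)\,.
\end{equation}
The localised modes cannot be more singular in the chiral limit than the
rest of the correlator.

\subsection{Fate of the three scenarios}

If $h=o(1/m)$, Eq.~\eqref{eq:Wbound} gives $mW\to0$. Since
$\Pi_\loc\ge0$, every Fourier component of $m\Pi_\loc$ is bounded by
$mW$, so the localised modes leave no remnant at any momentum or
Matsubara frequency. One is then in the standard case of
Ref.~\cite{G3}, where the Goldstone term in the spectral function has the
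full weight $\Sigma_*$ and no assumption on transport peaks is needed.

For $h=1$ there are three further consequences.
\begin{itemize}
\item If $\rho(\lambda;m)\ge\rho_0>0$ for $\lambda\le\lambda_0$, then
$W\ge(2\rho_0/m)\arctan[\min(\lambda_c,\lambda_0)/m]$, and so
\begin{equation}
\label{eq:edge}
\lambda_c=O(m^2)\,.
\end{equation}
This excludes scenarios (ii) and (iii). It also excludes the case called
(i-b) in Ref.~\cite{G3}, where $\lambda_c\sim m^{1+\delta}$ with
$0<\delta<1$.
\item Whatever the shape of $\rho$, the number of localised modes with
$|\lambda|\le m$ per unit four-volume is at most $2m^2W=O(m^2)$.
\item Since $N(r/2,r)=O(1)$, Eq.~\eqref{eq:shell} gives
$mN(r,r')=O(mr'^2)$. The region $r<|\vec x|<r'$ can then supply a finite
part of the condensate in the integrated Ward-Takahashi identity only if
$r'\gtrsim m^{-1/2}$. This is the scaling of the pion screening length
expected from the Gell-Mann-Oakes-Renner relation.
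\end{itemize}

\section{Conclusions and outlook}
\label{sec:concl}

I have studied whether localised Dirac modes can replace Goldstone
excitations when the fermions are dynamical. The models of
Section~\ref{sec:model} show that they can. Locality, exact chiral
symmetry and a positive measure that includes the determinant are
therefore not enough to guarantee Goldstone excitations. The mechanism
requires, however, a near-zero spectrum more rigid than a Poisson one,
Eqs.~\eqref{eq:bound} and~\eqref{eq:zero}, and for $N_f\ge2$ a long-range
singlet scalar correlation, Eq.~\eqref{eq:hole}. In the continuum, under
hypotheses (a)--(c) with $h=o(1/m)$, it is forbidden by reflection
positivity. This identifies the general principle asked for in
Ref.~\cite{G3}.

These results bear on the two cases that motivated the proposal. Under
the same hypotheses, the condensate in the deconfined, chirally broken
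phase of adjoint QCD cannot come from localised modes. Likewise, a peak
of localised modes in QCD cannot support an intermediate broken phase in
the chiral limit. Equation~\eqref{eq:rigidity} involves only
finite-mass, finite-volume quantities, and so provides a direct way to
confront level statistics with the mass dependence of the condensate.

Some limitations should be stated. The models are not discretisations of
QCD, and the one with a smooth density relies on a hard constraint.
Hypotheses (a)--(c) are taken from the framework of Ref.~\cite{G3}, and
are not derived from the path integral. Finally, I have not proved that
the remnant vanishes for the standard overlap operator at fixed lattice
spacing. There the results of Section~\ref{sec:mass} reduce the problem
to a lower bound on the level compressibility, or on the tail of the
scalar correlator. The models show that such a bound must use more than
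the locality and chiral symmetry of the operator.

\appendix

\section{Ginsparg-Wilson fermions}
\label{app:GW}

Let $D-1$ be unitary, with $\gamma_5D\gamma_5=D^\dag$, and let
$D_m=D+m(1-D/2)$. The chirally covariant densities contain a factor
$1-D/2$, so the propagator entering their correlators is
$G=(1-D/2)D_m^{-1}$. It satisfies $\gamma_5G\gamma_5=G^\dag$. For an
eigenvalue $z=1+e^{i\varphi}\ne2$ of $D$ one has
\begin{equation}
\frac z{1-z/2}=i\lambda\,,\qquad\lambda=2\cot\frac\varphi2\,,\qquad
|z+m(1-z/2)|=|1-z/2|\sqrt{\lambda^2+m^2}\,,
\end{equation}
and $G$ has eigenvalue $1/(i\lambda+m)$. On modes with $z=2$ one has
$G=0$ and $D_m=2$. The determinant is positive, since complex
eigenvalues come in conjugate pairs. Absorbing its $m$-independent
factors in $d\mu$ gives Eq.~\eqref{eq:class}.

\section{Bounds on the determinant and on the propagator}
\label{app:det}

For a set $S$ of cells, let $A_S$ be the restriction of $D_0+wD_1+m$ to
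$S$. Its anti-Hermitean part has eigenvalues $\pm i\lambda$ with
$|\lambda|\ge\frac12$. Hence $\det A_S>0$, and $A_S^{-1}$ has operator
norm at most 2.

Take $c\in S$ and $S'=S\setminus\{c\}$. The ratio $\det A_S/\det A_{S'}$
is the determinant of the $\nu\times\nu$ Schur complement
\begin{equation}
E=(D_0+m)_{cc}-w^2(D_1)_{cS'}\,A_{S'}^{-1}\,(D_1)_{S'c}\,.
\end{equation}
For $m\le1$ the operator norm of $E$ is at most $\sqrt2+\frac12<2$. That
of $E^{-1}=(A_S^{-1})_{cc}$ is at most 2. Therefore
\begin{equation}
2^{-\nu}\le\frac{\det A_{S'}}{\det A_S}\le2^\nu\,.
\end{equation}
One has $\det(D+m)=m^{\nu|H|}\det A_S$, with $S$ the complement of $H$.
Removing the holes one at a time and raising to the power $N_f$ gives
Eq.~\eqref{eq:sandwich}.

For the propagator, expand $G_Q=A_S^{-1}$ in powers of $wD_1$. The
operator $(D_0+m)^{-1}$ acts within cells and has norm at most 1, so the
term of order $j$ has norm at most $2^{-j}$. It connects $c$ and $c'$
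only if $j\ge|c-c'|$. The block $G_Q(c,c')$ thus has operator norm at
most $2^{1-|c-c'|}$, and Eq.~\eqref{eq:decay} follows.

\section{Scalar correlator at $w=0$}
\label{app:carry}

Let $\chi_c$ be 1 on holes and 0 elsewhere. At $w=0$ the propagator does
not connect different cells, and
$\tr G(c,c)=\nu(m+\chi_c/m)/(1+m^2)$. For $c\ne0$ one then has
\begin{equation}
\label{eq:Scov}
\Sc(c)=\frac{N_f\nu^2}{m^2(1+m^2)^2}\left(\la\chi_c\chi_0\ra-n^2\right)\,.
\end{equation}
Two holes at distance $r$ on a line require that the $r+1$ digits
$j_0,\ldots,j_r$ add up to at least $k+1$. At fixed $r$ this has
probability $O(u^{k+1})=o(m^2)$. Using $n=m/k+O(m^2)$ one finds
$\Sc(r\hat1)\to-N_f\nu^2/k^2=-1/N_f$.

Along a line the $a_c$ form a Markov chain with transition matrix
$\hat T=T/\Lambda$ and uniform stationary distribution. Let $\hat T_<$
keep only the entries with $a'<a$, and let $v$ be the constant unit
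vector. Then
\begin{equation}
\la\chi_{r\hat1}\chi_0\ra-n^2
=v^{\sf T}\,\hat T_<\left(\hat T^{\,r-1}-vv^{\sf T}\right)\hat T_<\,v\,.
\end{equation}
The row and column sums of $\hat T_<$ are at most $1-1/\Lambda\le u$,
which bounds its norm. The matrix $\hat T$ is normal, with eigenvalues
$(1-u)/(1-ue^{2\pi ij/k})$, $j=0,\ldots,k-1$. The covariance is
therefore at most $u^2e^{-(r-1)/\ell}$ in magnitude, with
$e^{-1/\ell}=(1-u)/|1-ue^{2\pi i/k}|$. Inserting this in
Eq.~\eqref{eq:Scov} gives Eq.~\eqref{eq:exactS}.

\section{Reflection positivity and monotonicity}
\label{app:rp}

The monotonicity of $r\bar\Pi(r)$ is an elementary part of the
K\"all\'en-Lehmann representation in three dimensions, which I derive for
completeness. The plane-integrated correlator
\begin{equation}
C(z)\equiv\int d^2x_\perp\,\bar\Pi\Big(\sqrt{z^2+x_\perp^2}\Big)
=2\pi\int_z^\infty dr\,r\,\bar\Pi(r)
\end{equation}
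is finite and continuously differentiable for $z>0$. In
Eq.~\eqref{eq:RP} take $F=\epsilon f(x_1)\zeta(\epsilon x_\perp)$, with
$f$ of compact support in $(0,\infty)$ and $\int d^2x\,\zeta^2=1$. The
autocorrelation of $\zeta$ is bounded by 1 and equals 1 at the origin.
Letting $\epsilon\to0$, dominated convergence gives
\begin{equation}
\int dz\,dz'\,f(z)\,C(z+z')\,f(z')\ge0\,.
\end{equation}
Letting $f$ approach the difference of two delta functions yields
$2C(z+z')\le C(2z)+C(2z')$. Being continuous, $C$ is then convex, and
$-C'(r)=2\pi r\bar\Pi(r)$ is non-increasing.

\end{document}
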